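\documentclass[onecolumn,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vl}{\mathbf{l}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\hop}{t_{\rm h}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\pv}{{\rm p.v.}\!}

\begin{document}

\title{Spectral properties of the Goldstino beyond the Random Phase Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the long wavelength spectrum of the Goldstino in a supersymmetric Bose-Fermi mixture beyond the Random Phase Approximation (RPA). At weak coupling the RPA gives the leading term of the dispersion relation, but only part of the next one. We obtain that term completely in any dimension, and in closed form for the ground state in two and three dimensions. In one dimension we treat arbitrary coupling, temperature and composition. The spectral function at small momentum is then a single Lorentzian, whose position is fixed by the pressure and whose width is fixed by the diffusion of a tagged particle. The two calculations are independent and agree where both apply. At strong coupling the one-dimensional Goldstino becomes heavy and, at finite temperature, overdamped. The RPA misses both effects.
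\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A mixture of bosonic and fermionic atoms with equal masses and equal interactions is invariant under the conversion of one species into the other~\cite{Yu,Shi}. Any finite density breaks this supersymmetry. The resulting Nambu-Goldstone mode, the Goldstino, is a collective excitation with fermionic quantum numbers. Symmetry fixes its energy at zero momentum to be the difference $\Delta\mu$ of the chemical potentials, but it does not say how the mode propagates.

Blaizot, Hidaka and Satow~\cite{BHS} studied this question in two dimensions with the Random Phase Approximation (RPA). They found an undamped pole at $\omega=\Delta\mu-\alpha\vp^2$, with a coefficient that can be written
\begin{equation}
\label{eq:RPA}
\alpha_{\rm RPA}=\frac{2\hop P_0}{U\rho^2}+\alpha_{\rm s},\qquad
\alpha_{\rm s}=\hop\frac{\rho_b-\rho_f}{\rho}.
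\end{equation}
Here $\hop=1/2m$, $U$ is the coupling, $\rho=\rho_b+\rho_f$ is the total density, and $P_0$ is the pressure of the ideal mixture. At strong coupling Eq.~(\ref{eq:RPA}) tends to $\alpha_{\rm s}$, the value also suggested by a sum rule and by a mean field effective action~\cite{Bradlyn}. The RPA has since been extended to condensed bosons in three dimensions~\cite{BHS2}, to explicitly broken supersymmetry~\cite{Tajima,Zhang}, and to atoms with spin~\cite{Gazzillo}. The relaxation caused by explicit breaking was analyzed in Ref.~\cite{LaiKYang}. To our knowledge, the accuracy of Eq.~(\ref{eq:RPA}) at finite fermion density has not been examined in this literature.

We shall improve on Eq.~(\ref{eq:RPA}) in two ways. The first concerns weak coupling. Because $\alpha$ starts at order $1/U$, the processes left out of the RPA contribute at order $U^0$ and are as large as $\alpha_{\rm s}$. We calculate them in any dimension. The results are Eq.~(\ref{eq:NLO}) at finite temperature and Eqs.~(\ref{eq:2d}) and (\ref{eq:3d}) for the ground state. The second concerns one dimension, where no expansion in $U$ is needed. There we find
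\begin{equation}
\label{eq:main}
\omega=\Delta\mu-\frac{2\hop P}{U\rho^2}\,p^2-iDp^2,
\end{equation}
where $P$ is the pressure of the interacting mixture and $D$ is given by Eq.~(\ref{eq:D}). In this dimension, Eq.~(\ref{eq:main}) answers two questions left open in Ref.~\cite{BHS}: how weak and strong coupling are connected, and how the Goldstino is damped.

Several of our tools come from the theory of magnetism. These include the expression of a spin wave stiffness through a current correlator~\cite{Edwards} and the precession of the current in the molecular field~\cite{Leggett}. Corrections to the RPA for spin waves were studied, for instance, in Refs.~\cite{Golosov,Singh}. In one dimension the mixture is integrable~\cite{LaiYang,Imambekov}, and its zero temperature excitation branches are known in parametric form~\cite{Chandak}. The closest precedent for Eq.~(\ref{eq:main}) is the exact magnon mass of the two-component Bose gas~\cite{Fuchs,Ristivojevic}, which corresponds to the special case $T=\rho_f=0$. Labeling particles by their order on the line is a standard device at strong coupling~\cite{Ogata,Deuretzbacher}, where it is also known that density fluctuations shape the magnon line~\cite{Zvonarev,Matveev}. We shall see that for a long wavelength Goldstino this picture holds at every coupling.

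The next section recalls the model and derives an exact equation for the supercurrent. Section~\ref{sec:weak} contains the weak coupling calculation. Section~\ref{sec:1d} treats one dimension. It combines an exact operator identity with two standard physical assumptions, clustering and the hydrodynamics of the total density, which we state there and do not prove. Our conclusions are collected in Sec.~\ref{sec:concl}.

\section{The supersymmetric model and the Goldstino at small momentum}
\label{sec:model}

We use the hamiltonian of Ref.~\cite{BHS} in $d$ dimensions, with $U>0$ and $\hbar=k_B=1$:
\begin{equation}
H=\int d^d\vx\left[-\hop\,(b^\dagger\nabla^2b+f^\dagger\nabla^2f)
+\frac U2\,b^\dagger b^\dagger bb+U\,b^\dagger b\,f^\dagger f\right].
\end{equation}
The supercharge density $q=f^\dagger b$ has Fourier components $q_\vp=\sum_\vk f^\dagger_\vk b_{\vk+\vp}$, and $Q=q_{\vp=0}$ commutes with $H$. The chemical potentials only shift the frequency of $q_\vp$. We therefore evolve operators with $H$ and set $\tilde\omega=\omega-\Delta\mu$, where $\Delta\mu=\mu_f-\mu_b$. The volume is $\Omega$, and $\int_\vk=\int d^d\vk/(2\pi)^d$.

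\subsection{Retarded propagator and dispersion relation}

For fermionic operators we define
\begin{equation}
\label{eq:product}
(A,B)=\frac1\Omega\langle\{B,A^\dagger\}\rangle,\qquad \cL A=[A,H].
\end{equation}
In equilibrium $\cL$ is hermitian for this scalar product, and the retarded propagator is
\begin{equation}
G^R(\omega,\vp)=-\Big(q_\vp,\frac1{\tilde\omega-\cL}\,q_\vp\Big),\qquad \sigma=2\,{\rm Im}\,G^R.
\end{equation}
The two sum rules of Ref.~\cite{BHS} read $(q_\vp,q_\vp)=\rho$ and $(q_\vp,\cL q_\vp)=-\rho\alpha_{\rm s}\vp^2$. For small $\vp$ along the $x$ axis, $\cL q_\vp\simeq|\vp|J$, where
\begin{equation}
J=\sum_\vk v_\vk f^\dagger_\vk b_\vk,\qquad v_\vk=2\hop k_x,
\end{equation}
is the total supercurrent. With the notation $\Pi_A(z)=(A,(z-\cL)^{-1}A)$, the expansion of the propagator to order $\vp^2$ is
\begin{equation}
-G^R=\frac\rho{\tilde\omega}+\frac{\vp^2}{\tilde\omega^2}\left[\Pi_J(\tilde\omega)-\rho\alpha_{\rm s}\right].
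\end{equation}
Comparison with a pole at $\tilde\omega=-(\alpha+iD)\vp^2$ gives the Kubo formula
\begin{equation}
\label{eq:kubo}
\alpha+iD=\alpha_{\rm s}-\Pi_J(i0)/\rho .
\end{equation}

\subsection{Equation of motion of the supercurrent}

The operator $J$ commutes with the kinetic energy. Its commutator with the interaction is
\begin{equation}
\label{eq:LJ}
\cL J=\frac U\Omega\sum w_{34}\,f_3^\dagger\,(b_4^\dagger b_2+f_4^\dagger f_2)\,b_1,
\qquad w_{ij}=\frac{v_i-v_j}2,
\end{equation}
where the sum runs over $\vk_1+\vk_2=\vk_3+\vk_4$. The bosonic term first appears with the coefficient $v_3-(v_1+v_2)/2$, which equals $w_{34}$ by momentum conservation. The fermionic term appears with $v_3$, which antisymmetry turns into $w_{34}$.

Contracting one pair of operators in Eq.~(\ref{eq:LJ}) gives $U\rho J$. We define $R$ as the rest, $\cL J=U\rho J+UR$. Inserting this relation on both sides of the resolvent, we get
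\begin{equation}
\Pi_J(z)=\frac{(J,J)}{z-U\rho}+\frac{U(J,R)+U^2\,\Pi_R(z)}{(z-U\rho)^2}.
\end{equation}
Equation~(\ref{eq:kubo}) becomes
\begin{equation}
\label{eq:exact}
\alpha=\alpha_{\rm s}+\frac{(J,J)}{U\rho^2}-\frac{\cal C}{\rho^3},\qquad
{\cal C}=\frac{(J,R)}U+{\rm Re}\,\Pi_R(i0).
\end{equation}
No expansion in $U$ has been made. In the ideal gas $(J,J)=2\hop P_0$, so dropping $R$ reproduces Eq.~(\ref{eq:RPA}). However, ${\cal C}$ does not vanish as $U\to0$.

\section{Explicit calculation at next-to-leading order}
\label{sec:weak}

We now evaluate $\alpha$ up to terms that vanish with $U$, at fixed densities and temperature. Only the real part of the pole is considered in this section.

For $d\ge2$ the contact interaction needs a regulator. We multiply each vertex by smooth form factors of the incoming and outgoing relative momenta, equal to one below a large cutoff. This preserves the supersymmetry, and Eq.~(\ref{eq:LJ}) acquires the same factors. The current gains a term of order $U$ that involves momenta near the cutoff. Its overlap with $J$ is of order $U^2$, so it changes $\alpha$ only at order $U$.

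\subsection{Finite temperature}

We consider the normal phase, and write $B_\vk$ and $F_\vk$ for the boson and fermion occupation numbers, with $S_\vk=B_\vk+F_\vk$. The first order self-energies are constants. At fixed densities the occupation numbers are therefore unchanged at first order, and $(J,J)=\int_\vk v_\vk^2S_\vk=2\hop P_0+O(U^2)$.

The anticommutator of Eq.~(\ref{eq:LJ}) with $J^\dagger$ gives
\begin{equation}
\label{eq:JLJ}
\frac{(J,\cL J)}U=\frac1{\Omega^2}\sum\Big\langle
w_{34}^2\,b_3^\dagger b_4^\dagger b_2b_1
+2w_{34}(w_{12}+w_{34})\,f_3^\dagger b_4^\dagger b_2f_1
+w_{12}w_{34}\,f_3^\dagger f_4^\dagger f_2f_1\Big\rangle .
\end{equation}
Its disconnected part is $\frac12\int_{\vk,\vl}(v_\vk-v_\vl)^2S_\vk S_\vl=\rho(J,J)$. Hence $(J,R)$ is the connected part. At first order the three connected averages are $2UM_{bb}/(\Omega\cE)$, $UM_{bf}/(\Omega\cE)$ and zero, where
\begin{align}
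\cE&=\hop(\vk_1^2+\vk_2^2-\vk_3^2-\vk_4^2),\nonumber\\
M_{bb}&=B_1B_2(1+B_3+B_4)-B_3B_4(1+B_1+B_2),\nonumber\\
M_{bf}&=F_1B_2(1-F_3+B_4)-F_3B_4(1-F_1+B_2).
\end{align}

The correlator $\Pi_R$ may be evaluated in the ideal gas. The only danger comes from the bilinear operators $f_\vk^\dagger b_\vk$, whose frequencies are small. But $R$ is orthogonal to $Q$ by parity, and the other bilinears oscillate at the frequency $U\rho$. Their overlap with $R$ is of order $U$, so they contribute $O(U^2/U)$. Wick's theorem then yields
\begin{align}
{\rm Re}\,\Pi_R(i0)&=-2\,\pv\int\frac{w_{34}^2M_R}{\cE},\nonumber\\
M_R&=F_3B_4(1+B_1+B_2)+B_1B_2(1-F_3+B_4)\nonumber\\
&\quad+F_3F_4(1+B_1-F_2)+B_1F_2(1-F_3-F_4),
\end{align}
where the principal value integral runs over three independent momenta. Altogether,
\begin{equation}
{\cal C}=2\,\pv\int\frac{w_{34}^2(M_{bb}+M_{bf}-M_R)+w_{12}w_{34}M_{bf}}{\cE}.
\end{equation}

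This simplifies with the exchanges $1\leftrightarrow2$ and $3\leftrightarrow4$, which leave $\cE$ invariant, and $(12)\leftrightarrow(34)$, which reverses its sign. Under the integral they allow the replacements
\begin{align}
M_{bb}+M_{bf}-M_R&\to S_1S_3(B_2-B_4)-S_3S_4(1-S_1+2B_1),\nonumber\\
w_{12}w_{34}M_{bf}&\to-2w_{12}w_{34}\,S_1S_3B_2,\nonumber\\
-w_{34}^2S_1S_3B_4&\to w_{12}^2S_1S_3B_2 .
\end{align}
Since $w_{34}-w_{12}=v_3-v_1$, we arrive at
\begin{equation}
\label{eq:C}
{\cal C}=2\,\pv\int\frac{(v_3-v_1)^2S_1S_3B_2-w_{34}^2S_3S_4(1-S_1+2B_1)}{\cE}.
\end{equation}

The strongest ultraviolet divergences have cancelled between $(J,R)$ and $\Pi_R$. The only term that still depends on the cutoff is the one with two occupation numbers. It combines with $(J,J)/U$ and replaces $1/U$ by
\begin{equation}
\label{eq:Ukl}
\frac1{U_{\vk\vl}}=\frac1U+\pv\int_{\vk'}\frac1{2\hop\left[\vk'^2-(\vk-\vl)^2/4\right]},
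\end{equation}
with the form factors understood. This is the real part of the inverse two-body $T$ matrix, so the cutoff disappears in favor of a measurable quantity.

In the other terms we use $\cE=2\hop(\vk_1-\vk_3)\cdot(\vk_1-\vk_4)=-2\hop(\vk_3-\vk_1)\cdot(\vk_3-\vk_2)$. For three momenta $\vk,\vl,\vr$, let $\Delta_\vr=(\vr-\vk)\cdot(\vr-\vl)$, and define $\Delta_\vk$ and $\Delta_\vl$ cyclically. Averaging over the direction of $\vp$, we obtain
\begin{align}
\label{eq:NLO}
\alpha={}&\alpha_{\rm s}+\frac{2\hop^2}{d\rho^3}\int_{\vk,\vl}S_\vk S_\vl\frac{(\vk-\vl)^2}{U_{\vk\vl}}\nonumber\\
&+\frac{\hop}{d\rho^3}\,\pv\int_{\vk,\vl,\vr}S_\vk S_\vl\,(\vk-\vl)^2
\left[2B_\vr\Big(\frac1{\Delta_\vk}+\frac1{\Delta_\vl}+\frac1{\Delta_\vr}\Big)-\frac{S_\vr}{\Delta_\vr}\right].
\end{align}
The first line is the RPA result with a renormalized coupling. The second line is absent from the RPA, and does not depend on $U$.

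\subsection{Zero temperature}

In the ground state the bosons condense, and we replace $b_{\vk=0}$ by $\sqrt{\Omega\rho_b}$. The Bogoliubov transformation matters only for $k\lesssim\sqrt{U\rho_b/\hop}$. The integrals below converge in the infrared, so this region does not contribute as $U\to0$.

Terms at most linear in $\rho_b$ follow from Eq.~(\ref{eq:NLO}) with $B_\vk=\rho_b(2\pi)^d\delta(\vk)$. Higher powers must be treated separately, because Wick's theorem does not apply to the condensate. With three condensate operators, Eq.~(\ref{eq:LJ}) vanishes since $w_{34}=0$. With two, it contains the mean field term, which is already subtracted in $R$, and the term $U\rho_b\sum_\vk v_\vk f_\vk^\dagger b_{-\vk}^\dagger$. With $\epsilon_\vk=\hop\vk^2$, the latter contributes $\rho_b^2\int_\vk(1-F_\vk)v_\vk^2/(2\epsilon_\vk)$ to $\Pi_R$. In Eq.~(\ref{eq:JLJ}), the anomalous average $\langle b_\vk^\dagger b_{-\vk}^\dagger\rangle=-U\rho_b/(2\epsilon_\vk)$ contributes $-\rho_b^2\int_\vk v_\vk^2/(2\epsilon_\vk)$ to $(J,R)/U$. Together they add $-2\hop\rho_b^2\rho_f/d$ to ${\cal C}$.

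In terms of the fractions $x_{f,b}=\rho_{f,b}/\rho$, the second line of Eq.~(\ref{eq:NLO}) is thus replaced by
\begin{equation}
\label{eq:T0}
\frac{\hop}d\left(-A_d\,x_f^3+C_d\,x_f^2x_b+2x_fx_b^2\right).
\end{equation}
The constants are principal value averages over momenta in the unit ball:
\begin{equation}
A_d=\Big\langle\frac{(\vk-\vl)^2}{\Delta_\vr}\Big\rangle,\qquad
C_d=\Big\langle\frac{(\vk-\vl)^2}{\vk\cdot\vl}+\frac{4(\vk-\vl)^2-2\vk^2}{\vl\cdot(\vl-\vk)}\Big\rangle
=6+\Big\langle\frac{2\vk^2-4\vl^2}{\vl\cdot(\vl-\vk)}\Big\rangle .
\end{equation}
They are evaluated in the next subsection.

In two dimensions, Eq.~(\ref{eq:Ukl}) gives $1/U_{\vk\vl}=1/U_F-\ln[(\vk-\vl)^2/k_F^2]/(8\pi\hop)$, where $U_F$ is the coupling at $|\vk-\vl|=k_F$ and $k_F^2=4\pi\rho_f$. The complete result is
\begin{equation}
\label{eq:2d}
\alpha=\frac{4\pi\hop^2x_f^2}{U_F}
+\hop\left(x_b-x_f-\frac16x_f^3+\frac{23}{12}x_f^2x_b+x_fx_b^2\right)\qquad(d=2).
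\end{equation}
In three dimensions $U_{\vk\vl}=8\pi\hop a$, with $a$ the scattering length, and
\begin{equation}
\label{eq:3d}
\alpha=\frac{3\pi\hop x_f^2}{5k_Fa}
+\hop\left(x_b-x_f-\frac{4(31-12\ln2)}{315}x_f^3+\frac76x_f^2x_b+\frac23x_fx_b^2\right)\qquad(d=3).
\end{equation}
In each case the last three terms are missing from Eq.~(\ref{eq:RPA}). For the composition $\rho_b=2\rho_f$ used in Ref.~\cite{BHS}, the bracket in Eq.~(\ref{eq:2d}) is $50/81$, against $1/3$ in the RPA. A different reference momentum for $U_F$ would only add a multiple of $x_f^2$, so it cannot absorb the correction. In particular, the term linear in $x_f$ is $-\hop x_f$, half of its RPA value.

\subsection{Evaluation of the integrals}

The angular average of $1/[\vl\cdot(\vl-\vk)]$ is $\Theta(l-k)/(l\sqrt{l^2-k^2})$ for $d=2$, and $\ln|(l+k)/(l-k)|/(2kl)$ for $d=3$. Weighted with $k^2$ and $l^2$, it integrates to $2/3$ and $1$ for $d=2$, and to $5/4$ in both cases for $d=3$. Thus $C_2=10/3$ and $C_3=7/2$. The logarithm in $U_{\vk\vl}$ requires the disk averages $\langle k^2\ln k^2\rangle=-1/4$ and $\langle(\vk-\vl)^2\ln(\vk-\vl)^2\rangle=1/3$. It contributes $\hop(x_f^2x_b/4-x_f^3/6)$ to Eq.~(\ref{eq:2d}).

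For $A_d$ we set $u=|\vk+\vl|/2$ and $v=|\vk-\vl|/2$. In two dimensions,
\begin{equation}
\langle\Delta_\vr^{-1}\rangle_\vr=\ln\frac uv+\Theta(1-u-v)\,{\rm arccosh}\frac{1-u^2-v^2}{2uv},
\end{equation}
which must be averaged with the weight $4v^2$. The symmetry $\vl\to-\vl$ reduces the first term to $-2\langle\vk\cdot\vl\,\ln(u/v)\rangle=-2\langle\min(k^2,l^2)\rangle=-2/3$. In the second term the measure is $16uv\,du\,dv$. With $s=u+v$ and $y=|u-v|$, this term equals $4g(1)$, where
\begin{equation}
g(z)=\int_{0<y<s<z}ds\,dy\,(s^4-y^4)\ln\frac{\sqrt{z^2-y^2}+\sqrt{z^2-s^2}}{\sqrt{z^2-y^2}-\sqrt{z^2-s^2}}=z^6g(1).
\end{equation}
Differentiation at $z=1$ gives $6g(1)=2\int ds\,dy\,(s^4-y^4)/\sqrt{(1-s^2)(1-y^2)}=1$. The two terms cancel, and $A_2=0$.

In three dimensions, $\langle\Delta_\vr^{-1}\rangle_\vr=\frac32+\frac3{8u}[h(u+v)+h(u-v)]$ with $h(s)=(1-s^2)\ln|(1+s)/(1-s)|$. The measure is $72uv\min[uv,(1-u^2-v^2)/2]\,du\,dv$ on $u^2+v^2<1$. Integrating at fixed argument of $h$, and setting $y=\sqrt{2-s^2}$, we find
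\begin{equation}
A_3=\frac95+\frac{27}8\left[\int_0^1ds\Big(\frac45s+\frac43s^3\Big)h(s)
-\int_0^{\sqrt2}ds\,s\Big(\frac43y^3-\frac4{15}y^5\Big)|h(s)|\right].
\end{equation}
After integration by parts the two integrals are $\frac{64}{135}$ and $\frac8{945}(\frac{233}3+16\ln2)$. Hence $A_3=4(31-12\ln2)/105$.

\section{The Goldstino at arbitrary coupling in one dimension}
\label{sec:1d}

In this section $c=U/(2\hop)$, and we set $\hop=1$ until Eq.~(\ref{eq:lorentz}). The system is confined in a long box, and we consider excitations far from its ends.

\subsection{Ordered particles and contact conditions}

We label the particles by their order, $x_1<\dots<x_N$, and let $k_j=-i\partial/\partial x_j$. Let $\chi_j$ turn the $j$th particle from a boson into a fermion, with a minus sign for each fermion to its left. Then
\begin{equation}
q_p=\sum_je^{-ipx_j}\chi_j,\qquad\{\chi_j,\chi_l^\dagger\}=\delta_{jl}.
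\end{equation}
In the ordered region $H=\sum_jk_j^2$. The interaction enters through boundary conditions at the contacts $x_j=x_{j+1}$. For the $j$th contact we define
\begin{equation}
K=k_{j+1}+k_j,\quad\kappa=k_{j+1}-k_j,\quad
s=\tfrac12(\chi_{j+1}+\chi_j),\quad\eta=\tfrac12(\chi_{j+1}-\chi_j).
\end{equation}
The operator that exchanges the two species labels, with the sign required by statistics, is ${\cal P}=1-4\eta\eta^\dagger$. It commutes with $s$, and ${\cal P}\eta=-\eta$, $\eta{\cal P}=\eta$. At the contact, continuity and the cusp condition require
\begin{equation}
\label{eq:bc}
{\cal P}\Psi=\Psi,\qquad(1+{\cal P})(\kappa+ic)\Psi=0.
\end{equation}

Let $O$ be a polynomial in the $k_l$ and $\chi_l$. It commutes with $\sum_lk_l^2$ inside the ordered region, so its time derivative is a sum of fluxes through the contacts. Between two eigenstates, Green's identity gives
\begin{equation}
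\partial_tO=\sum_j\cF_j[O],\qquad
\langle\Psi'|\cF_j[O]|\Psi\rangle=\int_{x_j=x_{j+1}}\left[(\kappa\Psi')^\dagger O\Psi+\Psi'^\dagger\kappa O\Psi\right].
\end{equation}
Suppose that $A$ commutes with ${\cal P}$ and contains $k_j$ and $k_{j+1}$ only through $K$. Then
\begin{equation}
\label{eq:rules}
\cF_j[A]=\cF_j[A\kappa^2]=0,\qquad\cF_j[A\kappa\eta]=-ic\,\cF_j[A\eta].
\end{equation}
The first two relations hold because $A\Psi$ and $A\kappa^2\Psi$ also obey Eq.~(\ref{eq:bc}). For $\kappa^2\Psi$ this follows from the Schr\"odinger equation, which expresses it through derivatives along the contact. The last relation holds because Eq.~(\ref{eq:bc}) implies $\Psi'^\dagger A\eta=0$ and $\eta\kappa\Psi=-ic\,\eta\Psi$.

The momentum flux $\tau_j=\frac12\cF_j[\kappa]$ satisfies $\partial_tk_j=\tau_{j-1}-\tau_j$. In equilibrium its average is therefore independent of $j$, and equals the force on the end of the box:
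\begin{equation}
\langle\tau_j\rangle=P.
\end{equation}

\subsection{An exact equation of motion}

We need four fermionic fluxes,
\begin{equation}
I_j=\cF_j[\eta],\quad X_j=\tfrac12\cF_j[K\eta],\quad Y_j=\tfrac12\cF_j[\kappa s],\quad
Z_j=\tfrac14\cF_j[2K\kappa s+(K^2+\kappa^2)\eta],
\end{equation}
and a weighted sum of the momenta around particle $j$,
\begin{equation}
\pi_j=\sum_{m=1}^{\ell}\frac{\ell+1-m}{2\ell}\,(k_{j-m}-k_{j+m}),
\end{equation}
where the integer $\ell$ is free. We Fourier transform in the label, $O_\theta=\sum_je^{-i\theta j}O_j$, placing the $j$th contact at $j+\frac12$. Equation~(\ref{eq:rules}) then gives
\begin{align}
\label{eq:eom}
\partial_t\chi_\theta&=-2i\sin\tfrac\theta2\;I_\theta,\nonumber\\
\partial_t(k\chi)_\theta&=-2i\sin\tfrac\theta2\,(X+Y)_\theta-ic\cos\tfrac\theta2\;I_\theta,\nonumber\\
\partial_t(k^2\chi)_\theta&=-2i\sin\tfrac\theta2\;Z_\theta-2ic\cos\tfrac\theta2\;X_\theta,\nonumber\\
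\partial_t(\pi\chi)_\theta&=(\bar\tau\chi)_\theta+\cos\tfrac\theta2\,(X-Y)_\theta
+\tfrac c2\sin\tfrac\theta2\;I_\theta+\Xi_\theta .
\end{align}
For example, at the $j$th contact the operators $k_{j+1}\chi_{j+1}$ and $k_j\chi_j$ equal $\frac12(K\pm\kappa)(s\pm\eta)$. Their fluxes are $\pm(X_j+Y_j)-\frac{ic}2I_j$, which gives the second line.

In the last line, $\bar\tau_j$ is the mean of $\tau$ over the $2\ell$ nearest contacts that do not involve particle $j$. It arises because successive weights in $\pi_j$ differ by $1/(2\ell)$. For the two remaining contacts we write $\pi_j=\pi_j'-k_{j+1}/2$ and $\pi_{j+1}=\pi_j''+k_j/2$, where $\pi_j'$ and $\pi_j''$ contain neither $k_j$ nor $k_{j+1}$. The terms $-k_{j+1}\chi_j/2$ and $k_j\chi_{j+1}/2$ have fluxes $\frac12(X_j-Y_j)\mp\frac{ic}4I_j$. What is left is
\begin{equation}
\Xi_j=\cF_j\big[\eta\,(e^{-i\theta/2}\pi_j''-e^{i\theta/2}\pi_j')\big].
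\end{equation}

Now consider the combination\footnote{Its form is suggested by the Yangian charges of the nonlinear Schr\"odinger model~\cite{Murakami}, with their nonlocal tail cut off at the distance $\ell$. We do not use any property of these charges.}
\begin{equation}
W_\theta=\chi_\theta-\xi\,(k\chi)_\theta+\xi^2(k^2\chi)_\theta+ic\,\xi^2(\pi\chi)_\theta,
\qquad\xi=\frac2c\tan\frac\theta2 .
\end{equation}
In its time derivative the leading terms in $I$ cancel, and so do all terms in $X$ and $Y$. We are left with
\begin{equation}
\label{eq:identity}
\partial_tW_\theta=ic\,\xi^2\left(P\chi_\theta+{\cal R}_\theta\right),\qquad
{\cal R}_j=(\bar\tau_j-P)\chi_j+\Xi_j+\sin\tfrac\theta2\Big(\frac c2I_j-\frac2cZ_j\Big).
\end{equation}
This identity is exact for all $c$, $\theta$ and $\ell$.

\subsection{The spectral function at small momentum}

We take the thermodynamic limit first, and then $p\to0$ with $p^2t$ fixed. Two assumptions enter at this point.
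\begin{itemize}
\item[(A)] Equilibrium correlations of local operators cluster. A sum of $\ell$ consecutive local operators of zero mean is then at most of order $\sqrt\ell$, also when it multiplies another local operator. Correlations spread at most ballistically.
\item[(B)] The net number of particles that cross a fixed point in a long time $t$ is Gaussian on the scale $\sqrt t$, with the variance given by Euler hydrodynamics~\cite{DoyonSpohn,Myers}.
\end{itemize}
Neither says anything about how the supercharge propagates, and neither requires weak coupling.

We measure the size of operators with the norm defined by Eq.~(\ref{eq:product}).\footnote{Operators at a contact have large high frequency tails. In these estimates all operators are averaged smoothly over a fixed microscopic time, which removes the tails. The linear identity (\ref{eq:identity}) is unaffected, and by the first of Eqs.~(\ref{eq:eom}) the change in $\chi_\theta$ is of order $\theta$.}
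By (A), $\bar\tau_j-P$ is of order $\ell^{-1/2}$. So is $\pi_j''-\pi_j'$, which is minus the mean of $2\ell$ momenta, while $\pi_j'$ itself is of order $\ell^{1/2}$. Therefore
\begin{equation}
{\cal R}_\theta=O(\ell^{-1/2})+O(\theta\ell^{1/2})+O(\theta).
\end{equation}
We choose $\ell\sim1/\theta$. Then ${\cal R}_\theta=O(\theta^{1/2})$ and $W_\theta=\chi_\theta+O(\theta)$. Since time evolution preserves the norm, integration of Eq.~(\ref{eq:identity}) gives
\begin{equation}
\label{eq:free}
\chi_\theta(t)=e^{i\theta^2Pt/c}\chi_\theta(0)+O(\theta^{1/2}),\qquad |t|\lesssim\theta^{-2}.
\end{equation}
Along the sequence of particles, the Goldstino thus propagates without damping at order $\theta^2$, at any temperature.

To return to real space we write $x_j=j/\rho+u_j$ and $\theta=p/\rho$, so that $q_p=\sum_je^{-ipu_j}e^{-i\theta j}\chi_j$. We split this sum with a smooth partition of unity $\varphi_n(j)$ of width $M=\theta^{-7/4}$. By (A), the phase $pu_j$ varies within one packet by only $\theta\sqrt M=\theta^{1/8}$. Hence
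\begin{equation}
q_p\simeq\sum_ne^{-ipu^{(n)}}\chi^{(n)},\qquad\chi^{(n)}=\sum_j\varphi_n(j)e^{-i\theta j}\chi_j,
\end{equation}
where $u^{(n)}$ is the mean displacement in packet $n$.

Each packet contains wave numbers within $1/M$ of $\theta$, which dephase by $\theta t/M\sim\theta^{3/4}$. Equation~(\ref{eq:free}) then gives $\chi^{(n)}(t)\simeq e^{i\alpha p^2t}\chi^{(n)}(0)$ with $\alpha=P/(c\rho^2)$. A packet becomes correlated with at most $t/M\sim\theta^{-1/4}$ others, so the errors of order $\theta^{1/2}$ stay small even if they add coherently.

At equal times the $\chi_j$ commute with the positions. Since $\chi^{(n)}$ changes only by a phase, it commutes to the present accuracy with the displacements at both times $0$ and $t$. The commutator $[u^{(n)}(t),u^{(m)}(0)]$ is the displacement caused by a unit impulse. It remains finite when momentum is carried away ballistically, and is negligible once multiplied by $p^2$. The anticommutator of $q_p(t)$ and $q_p^\dagger$ therefore acts on the packets alone. There $\{\chi^{(n)},\chi^{(m)\dagger}\}=\sum_j\varphi_n(j)\varphi_m(j)$ is a number, which vanishes unless the packets overlap and which sums to $N$. We obtain
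\begin{equation}
\label{eq:factor}
\frac1\Omega\langle\{q_p(t),q_p^\dagger\}\rangle\simeq\rho\,e^{i\alpha p^2t}\,
\big\langle e^{-ip[u(t)-u(0)]}\big\rangle .
\end{equation}

The last factor describes the motion of a particle tagged by its rank. The net number of particles that have crossed its initial position is $\rho[u(t)-u(0)]$, up to a relative error that vanishes at long times. By (B), this factor tends to $e^{-Dp^2|t|}$, where $2\rho^2D|t|$ is the variance of that number. Restoring $\hop$, we find
\begin{equation}
\label{eq:lorentz}
\sigma(\omega,p)\simeq\frac{2\rho Dp^2}{(\tilde\omega+\alpha p^2)^2+D^2p^4},\qquad
\alpha=\frac{2\hop P}{U\rho^2}.
\end{equation}
This line carries the full weight $\rho$ as $p\to0$. It need not saturate the first moment sum rule, to which a weight of order $p^2$ at finite frequency contributes equally.

Both coefficients follow from the thermodynamic Bethe ansatz of the mixture~\cite{Yin}, which involves two kinds of rapidities:
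\begin{align}
\varepsilon_1(\lambda)&=\hop\lambda^2-\mu_f-T\,{\cal K}*\ln(1+e^{-\varepsilon_2/T}),\nonumber\\
\varepsilon_2(\lambda)&=\Delta\mu-T\,{\cal K}*\ln(1+e^{-\varepsilon_1/T}),\qquad
P=T\int\frac{d\lambda}{2\pi}\ln(1+e^{-\varepsilon_1/T}).
\end{align}
Here $*$ denotes convolution, and ${\cal K}(\lambda)=c/[2\pi(\lambda^2+c^2/4)]$. With $n_a=1/(e^{\varepsilon_a/T}+1)$, the dressed particle numbers solve
\begin{equation}
h_1=1+{\cal K}*(n_2h_2),\qquad h_2={\cal K}*(n_1h_1).
\end{equation}
The densities of rapidities are $\varrho_a=n_ah_a/2\pi$, and their velocities are $v_a=\varepsilon_a'/h_a$~\cite{Wang}. The variance in (B), per unit time, is the Drude self-weight of Doyon and Spohn~\cite{DoyonSpohn} summed over both kinds, $\sum_a\int d\lambda\,\varrho_a(1-n_a)|v_a|h_a^2$. Since $n_a(1-n_a)|\varepsilon_a'|=T|n_a'|$, this gives
\begin{equation}
\label{eq:D}
D=\frac T{4\pi\rho^2}\sum_{a=1,2}\int d\lambda\,|n_a'(\lambda)|\,h_a(\lambda)^2 .
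\end{equation}

\subsection{Checks and limiting cases}

Let us first compare with Sec.~\ref{sec:weak}. For $d=1$ we have $U_{kl}=U$, and $1/\Delta_k+1/\Delta_l+1/\Delta_r$ vanishes identically. Moreover, $(k-l)^2/\Delta_r$ averages to $-1$ over cyclic permutations. Equation~(\ref{eq:NLO}) therefore reduces to
\begin{equation}
\alpha=\alpha_{\rm RPA}+\hop=\frac{2\hop}{U\rho^2}\left[P_0+U(\rho_b^2+\rho_b\rho_f)\right].
\end{equation}
The bracket is the first order pressure, as Eq.~(\ref{eq:lorentz}) requires, at every temperature and composition. In the ground state, where a local condensate suffices at this order, Eq.~(\ref{eq:T0}) applies with $A_1=-1$ and $C_1=3$. It gives the same formula with $\rho_b^2/2$ in place of $\rho_b^2$, which is again the correct pressure. The RPA alone fails both tests.

A second check holds at all couplings. On a ring of length $L$, the momenta obey the Bethe equations~\cite{LaiYang,Imambekov}
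\begin{equation}
e^{ik_jL}=\prod_{a=1}^{N_b}\frac{k_j-\Lambda_a+ic/2}{k_j-\Lambda_a-ic/2},\qquad
\prod_{j=1}^N\frac{k_j-\Lambda_a+ic/2}{k_j-\Lambda_a-ic/2}=1 .
\end{equation}
Turning a fermion into a boson adds one root, which we take to be $\Lambda=-c/\theta$ with small $\theta$. The right-hand side of the first equation is multiplied by $\exp[i\theta-ik_j\theta^2/c+O(\theta^3)]$. The constant phase is a boost. It gives a state at rest the momentum $p=\rho\theta$, at an energy cost that vanishes as $L\to\infty$. The second term replaces $L$ by $L+\theta^2/c$, and changes the energy by $-P\theta^2/c=-\alpha p^2$. This confirms $\alpha$ without assumptions (A) and (B). For $T=\rho_f=0$ it is equivalent to the magnon mass of Ref.~\cite{Ristivojevic}.

The width also has simple limits. At low temperature $|n_a'|$ concentrates at the Fermi points, so $D$ vanishes linearly in $T$. On the scale $p^2$ the line then becomes a delta function. Any finer structure at $T=0$ is not resolved by our limit. At fixed temperature, Eq.~(\ref{eq:D}) reduces to the ideal gas values
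\begin{equation}
D\to\frac{T\,(B_{k=0}+F_{k=0})}{2\pi\rho^2}\quad(U\to0),\qquad
D\to\frac T{2\pi\rho^2}\,\frac z{1+z}\quad(U\to\infty),
\end{equation}
where $z=e^{\mu_b/T}+e^{\mu_f/T}$. The width thus stays finite at both ends, while $\alpha$ varies as $1/U$ in each. In a nondegenerate gas, $P=\rho T$ and $D=\sqrt{\hop T/\pi}/\rho$ at every coupling, so that
\begin{equation}
\frac\alpha D=\frac{2\sqrt{\pi\hop T}}U .
\end{equation}
As $U$ grows, the Goldstino passes continuously from a sharp propagating mode to a diffusive one. Its coefficient $\alpha$ is always positive and tends to zero. The RPA instead predicts an undamped mode with $\alpha\to\alpha_{\rm s}$, which is negative when fermions are in the majority.

\section{Conclusions and outlook}
\label{sec:concl}

We have calculated the small momentum spectrum of the Goldstino beyond the RPA. The RPA keeps only the precession of the supercurrent in the mean field, which accounts for the term of order $1/U$ in the dispersion relation. The rest of the equation of motion contributes at order $U^0$. It renormalizes the coupling and adds a term that involves three occupied states. Equation~(\ref{eq:2d}) completes the two-dimensional result of Ref.~\cite{BHS} to that order, and Eq.~(\ref{eq:3d}) does the same in the three-dimensional setting of Ref.~\cite{BHS2}.

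In one dimension the exact identity (\ref{eq:identity}), together with assumptions (A) and (B), determines the whole long wavelength line at any coupling. The Goldstino moves coherently along the sequence of particles, with a mass set by the pressure. Its width at order $p^2$ comes entirely from the thermal motion of that sequence. A measurement of the equation of state would therefore predict the position of the line.

The strong coupling limit of the RPA fails in the one dimension where we can test it. Our argument relies on the ordering of the particles, so it leaves strong coupling in two and three dimensions open. Equation~(\ref{eq:exact}) may be a useful starting point there. Other natural extensions are the line shape at momenta comparable to the density, and the effect on Eq.~(\ref{eq:identity}) of a small difference between the masses or the couplings.

\end{document}
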